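# A short proof of the partition theorem in each fixed degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's partition theorem, a form of the polynomial Hales–Jewett theorem, with a bound that is primitive recursive for each fixed degree $t$. This falls short of the main theorem of [Sh:679], which asserts a bound primitive recursive in $t$ as well. We show that Claim 4.7(1) of that paper, on which the uniform bound rests, is false, and we isolate the estimate that remains to be proved.

**Annotated Content**

0. Introduction
1. Basic definitions
2. The partition theorem with a bound
3. Other index sets
4. Uniformity in the degree

## 0. Introduction

Our result is the following.

**0.1 Theorem.** For each $t\ge1$ there is a primitive recursive function $f_t(n,c)$, in the Grzegorczyk class $\mathcal E^{2t+3}$, with the property below.

Let $k\ge f_t(n,c)$, let $\Lambda$ have $n$ letters, and let $M$ be the family of non-empty subsets of $\{1,\dots,k\}$ of size at most $t$. For every $c$-colouring of $\Lambda^M$ there are a set $w\subseteq\{1,\dots,k\}$ with $|w|\ge t$ and a function $\rho:\{u\in M:u\not\subseteq w\}\to\Lambda$ such that one colour is shared by all $\eta\supseteq\rho$ for which $\eta(u)$, for $u\subseteq w$, depends only on $|u|$.

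**What is not proved.** The main theorem of [Sh:679] says, in addition, that $(t,n,c)\mapsto f_t(n,c)$ can be taken primitive recursive. We do not prove this. Our bound rises two Grzegorczyk classes with each degree.

We also cannot obtain the uniform bound by shortening the argument of [Sh:679, §4], because its Claim 4.7(1) fails in the case that is used there (see 4.1 below). This does not refute the uniform statement, and we know no proof of it. Numbering refers to the arXiv version of [Sh:679]; we have not compared the journal version.

Now some background. The case $t=1$ is due to Hales and Jewett [HJ63], and its primitive recursive bound to Shelah [Sh:329]. Bergelson and Leibman [BL99] proved the polynomial theorem by topological dynamics. Walters [Wa00] gave a colour-focusing proof without primitive recursive bounds. Indexing coordinates by $t$-tuples, as we do, comes from these two papers.

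The closest earlier argument is [Sh:679, §2], which gives a bound by triple induction. The central idea below is taken from there: make the colouring ignore the coordinates around any point whose diagonal entry is a given letter. Our contribution is to shorten it. We work in one kind of space, and use the points of a smaller space as the letters for the induction hypothesis. This removes the vocabularies, the index models and the auxiliary function $f^0$, and leaves one claim and an explicit recursion.

**0.2 Notation.** Alphabets are finite and non-empty. A $c$-colouring is a function into a set of size $c\ge1$. We write $\varphi^m$ for the $m$-th iterate of $\varphi$. The Grzegorczyk classes are numbered so that $\mathcal E^3$ consists of the elementary functions.

**0.3 Fact.** We quote two results.

1. ([Sh:329]) There is $h_1\in\mathcal E^5$, with positive values, such that if $|\Lambda|=n$ and $|K|\ge h_1(n,c)$, then every $c$-colouring of $\Lambda^K$ has a monochromatic combinatorial line.
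2. (See [Ro84].) For $r\ge3$, the class $\mathcal E^r$ is closed under composition, and one primitive recursion applied to functions in $\mathcal E^r$ gives a function in $\mathcal E^{r+1}$.

## 1. Basic definitions

Fix $t\ge1$ and an alphabet $\Lambda$ with $n$ letters.

**1.1 Definition.**

1. For a finite set $K$, let $V(K)$ be the set of functions $K^t\to\Lambda$. Its *dimension* is $|K|$. The *diagonal* tuples are $\Delta a=(a,\dots,a)$ for $a\in K$.
2. A *line* with *support* $w$, where $\emptyset\ne w\subseteq K$, is a family $\langle\eta_\alpha:\alpha\in\Lambda\rangle$ in $V(K)$ whose members agree outside $w^t$, with $\eta_\alpha$ constantly $\alpha$ on $w^t$.
3. $H_t(n,c)$ is the least $k\ge1$ such that, whenever $|K|\ge k$, every $c$-colouring of $V(K)$ has a monochromatic line. Thus $H_1\le h_1$.

**1.2 Definition.** Let $D\subseteq K$, let $\pi:D\to K'$ be onto, and let $\rho:K^t\setminus D^t\to\Lambda$. These data define an *embedding* $e:V(K')\to V(K)$ by
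$$e(\eta)(u)=\begin{cases}\eta(\pi(u))&\text{if }u\in D^t,\\ \rho(u)&\text{otherwise,}\end{cases}$$
where $\pi$ acts on tuples entrywise. If $d$ colours $V(K)$, we call $d\circ e$ a *reduct* of $d$ of dimension $|K'|$.

Embeddings are closed under composition and carry lines to lines. So it suffices to find a monochromatic line for some reduct.

**1.3 Definition.** A colouring $d$ of $V(K)$ is *$\alpha$-blind at $a\in K$* if, whenever $\eta(\Delta a)=\alpha$, changing $\eta$ at one non-diagonal tuple containing $a$ does not change $d(\eta)$. It is *$\alpha$-blind* if this holds at every $a\in K$.

**1.4 Observation.**

1. If $d$ is $\alpha$-blind at every point of $\pi^{-1}(b)$, then $d\circ e$ is $\alpha$-blind at $b$. In particular, every reduct of an $\alpha$-blind colouring is $\alpha$-blind.
2. If $d$ is $\alpha$-blind for every $\alpha\in\Lambda$, then $d(\eta)$ depends only on $\langle\eta(\Delta a):a\in K\rangle$.

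*Proof.* (1) Suppose $\eta(\Delta b)=\alpha$, and change $\eta$ at a non-diagonal tuple $v$ containing $b$. Then $e(\eta)$ changes only at tuples $u$ with $\pi(u)=v$. Each such $u$ is non-diagonal and contains some $a\in\pi^{-1}(b)$, and $e(\eta)(\Delta a)=\alpha$. Make these changes one at a time. The diagonal is never touched, so the colour never changes.

(2) Change the non-diagonal entries one at a time. For a tuple containing $a$, use $\eta(\Delta a)$-blindness at $a$. $\square_{1.4}$

## 2. The partition theorem with a bound

The induction hypothesis is used only in the next claim. Its point is that a tuple meeting both $K$ and $B$ has at most $t-1$ entries in $B$.

**2.1 Main Claim.** Assume

- (a) $t\ge2$, $k\ge1$ and $\alpha\in\Lambda$;
- (b) $K$, $B$, $\{b\}$ are pairwise disjoint and $|K|=k-1$;
- (c) $|B|\ge H_{t-1}\big(n^{k^t},\,c^{\,n^{(k-1)^t}}\big)$;
- (d) $d$ is a $c$-colouring of $V(K\cup B)$.

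**Then** there is an embedding $e:V(K\cup\{b\})\to V(K\cup B)$, with $\pi^{-1}(a)=\{a\}$ for all $a\in K$, such that $d\circ e$ is $\alpha$-blind at $b$.

*Proof.* Take as a new alphabet $\Gamma=V(K\cup\{b\})$, which has $n^{k^t}$ letters. Call $u\in(K\cup B)^t$ *mixed* if it has entries in both $K$ and $B$. For mixed $u$:

- let $\theta(u)$ be $u$ with each entry from $B$ replaced by $b$;
- let $\sigma(u)\in B^{t-1}$ list the entries of $u$ from $B$, repeating the last as often as needed.

For $\zeta\in V(K)$ and $\xi:B^{t-1}\to\Gamma$, define $[\zeta,\xi]\in V(K\cup B)$ by
$$[\zeta,\xi](u)=\begin{cases}\zeta(u)&\text{if }u\in K^t,\\ \alpha&\text{if }u\in B^t,\\ \xi(\sigma(u))\big(\theta(u)\big)&\text{if }u\text{ is mixed.}\end{cases}$$
Colour $\xi$ by the function $\zeta\mapsto d([\zeta,\xi])$. There are at most $c^{\,n^{(k-1)^t}}$ such functions. So (c) gives a line $\langle\xi_\gamma:\gamma\in\Gamma\rangle$ in $\Gamma^{B^{t-1}}$, with support $w\subseteq B$, such that

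$(*)_1$ for every $\zeta$, the colour $d([\zeta,\xi_\gamma])$ does not depend on $\gamma$.

Let $D=K\cup w$. Let $\pi$ fix $K$ pointwise and send $w$ to $b$. If $u\notin D^t$, then either $u\in B^t$, or $u$ is mixed and $\sigma(u)\notin w^{t-1}$. In both cases $[\zeta,\xi_\gamma](u)$ is independent of $\zeta$ and $\gamma$; call this value $\rho(u)$. The resulting embedding $e$ satisfies

$(*)_2$ if $\eta\in\Gamma$ and $\eta(\Delta b)=\alpha$, then $e(\eta)=[\eta{\restriction}K^t,\ \xi_\eta]$.

Indeed, both sides equal $\rho$ outside $D^t$, equal $\eta$ on $K^t$, and equal $\alpha$ on $w^t$. For mixed $u\in D^t$ we have $\xi_\eta(\sigma(u))=\eta$ and $\theta(u)=\pi(u)$, so both sides equal $\eta(\pi(u))$.

By $(*)_1$ and $(*)_2$, when $\eta(\Delta b)=\alpha$ the colour $d(e(\eta))$ depends only on $\eta{\restriction}K^t$. Hence $d\circ e$ is $\alpha$-blind at $b$. $\square_{2.1}$

**2.2 Theorem.** Starting from $h_1$, define $h_t$ for $t\ge2$ by
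$$\varphi(k)=k-1+h_{t-1}\big(n^{k^t},\,c^{\,n^{(k-1)^t}}\big),\qquad G(m)=\varphi^m(m),\qquad h_t(n,c)=G^n\big(h_1(n,c)\big).$$
Then $H_t\le h_t$ and $h_t\in\mathcal E^{2t+3}$.

*Proof.* We use induction on $t$. The case $t=1$ is 0.3(1), so let $t\ge2$.

*Step A: one more point.* Suppose $d$ has dimension at least $\varphi(k)$ and is $\alpha$-blind at $j<k$ points. Choose a set $K$ of $k-1$ points containing these, and let $B$ be the rest. By 2.1 and 1.4(1), $d$ has a reduct of dimension $k$ which is $\alpha$-blind at $j+1$ points.

*Step B: one letter.* Suppose $d$ has dimension at least $G(m)$. Apply Step A successively with $k=\varphi^{m-1}(m),\dots,\varphi(m),m$. Since $\varphi(k)\ge k$, each of these numbers is at least $m$, so the condition $j<k$ holds throughout. We obtain an $\alpha$-blind reduct of dimension $m$.

*Step C: all letters.* Suppose $d$ has dimension at least $h_t(n,c)$. Apply Step B once for each letter. By 1.4(1), blindness for the earlier letters persists. We reach a reduct $d'$ on some $V(K)$, with $|K|=h_1(n,c)$, which is $\alpha$-blind for every $\alpha$.

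By 1.4(2), $d'$ depends only on the diagonal, so it induces a $c$-colouring of $\Lambda^K$. Take a monochromatic line for that colouring, with support $w$. Put its fixed letters on the diagonal outside $w^t$, and put arbitrary fixed letters on the other tuples outside $w^t$. This gives a $d'$-monochromatic line of $V(K)$ with support $w$.

Finally, as functions of all their arguments including $n$ and $c$, we have $\varphi\in\mathcal E^{2t+1}$, $G\in\mathcal E^{2t+2}$ and $h_t\in\mathcal E^{2t+3}$, by 0.3(2). $\square_{2.2}$

## 3. Other index sets

**3.1 Conclusion.** Assume

- (a) $K$, $M$, $\tau$ are finite sets;
- (b) each $x\in M$ has a *sort* $F(x)\in\tau$ and a non-empty set $\mathrm{base}(x)\subseteq K$ of size at most $t$;
- (c) $\Lambda_F$ is an alphabet for each $F\in\tau$, and $\Gamma=\prod_{F\in\tau}\Lambda_F$;
- (d) $|K|\ge H_t(|\Gamma|,c)$.

**Then** for every $c$-colouring of $\prod_{x\in M}\Lambda_{F(x)}$ there are a non-empty $w\subseteq K$ and an assignment $\rho$ of letters to $\{x:\mathrm{base}(x)\not\subseteq w\}$ such that the points
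$$\rho\cup\{(x,p(F(x))):\mathrm{base}(x)\subseteq w\},\qquad p\in\Gamma,$$
all have the same colour.

*Proof.* Choose $\sigma(x)\in K^t$ whose set of entries is $\mathrm{base}(x)$. Send $\xi:K^t\to\Gamma$ to the point $x\mapsto\xi(\sigma(x))(F(x))$, and pull the colouring back along this map. Since $\sigma(x)\in w^t$ exactly when $\mathrm{base}(x)\subseteq w$, the image of a monochromatic line is as required. $\square_{3.1}$

In the notation of [Sh:679, 1.8], this gives $f^1(\bar\Lambda,c)\le h_t(\prod_F|\Lambda_F|,c)$ for every vocabulary of arity $t$.

**3.2 Proof of Theorem 0.1.** Put $f_t(n,c)=t\cdot h_t(n^t,c)$ and let $|K|=h_t(n^t,c)$. Given $k\ge f_t(n,c)$, choose $q:\{1,\dots,k\}\to K$ with every fibre of size at least $t$. Give $u\in M$ the base $q[u]$, the sort $|u|$ and the alphabet $\Lambda$. Let $w'\subseteq K$ and $\rho$ be given by 3.1. Then $w=q^{-1}[w']$ and $\rho$ are as required. $\square_{0.1}$

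## 4. Uniformity in the degree

Theorem 0.1 does not depend on this section. Here we explain what separates it from the main theorem of [Sh:679].

That paper bounds a number $f^7_{\bar\Lambda}(\mathbb P,m,c)$, where $\mathbb P$ is a set of pairs of types and a type assigns a letter to each function symbol. For $m=1$, it is the least dimension in which every $c$-colouring has a line on which the two types of each pair in $\mathbb P$ get the same colour.

Let $\mathbb P^+$ be obtained from $\mathbb P$ by adding all pairs $(p^*,q)$, for one fixed $p^*$, in which $q$ agrees with $p^*$ on the non-unary symbols. Claim 4.7(1) there asserts
$$f^7_{\bar\Lambda}(\mathbb P^+,m,c)\le \mathrm{HJ}\big(n,\ f^7_{\bar\Lambda}(\mathbb P,m,c),\ c\big).\tag{$\dagger$}$$
Here $n$ is the product of the sizes of the unary alphabets, and $\mathrm{HJ}(n,m,c)$ is the Hales–Jewett number for $m$-dimensional subspaces. The uniform bound is obtained by iterating $(\dagger)$ with $m=1$.

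**4.1 Claim.** The inequality $(\dagger)$ fails for $m=1$ and $n=c=2$.

*Proof.* Let the function symbols be $\mathrm{id}$ and one symbol $F$ of arity $t\ge2$, both with alphabet $\{0,1\}$. Let $p_{x,y}$ be the type giving $F$ the letter $x$ and $\mathrm{id}$ the letter $y$. Put
$$\mathbb P=\{(p_{0,0},p_{0,y}):y<2\},\qquad \mathbb P^+=\mathbb P\cup\{(p_{1,0},p_{1,y}):y<2\}.$$

First, $f^7(\mathbb P,1,2)\le2$. To see this, give every $F$-coordinate the letter $0$. Two of the unary words $00,10,11$ then have the same colour, and they determine a suitable line. So the right side of $(\dagger)$ is at most $\mathrm{HJ}(2,2,2)$, whatever $t$ is.

Next, $f^7(\mathbb P^+,1,2)>t$. Consider an index model whose ordered set $P$ of points has at most $t$ members. For each non-empty $u\subseteq P$, choose a coordinate $b_u=F(a_1,\dots,a_t)$ with $\{a_1,\dots,a_t\}=u$. Define
$$d(\eta)=\sum_{\emptyset\ne u\subseteq P}\eta(b_u)\,\eta(\min u)\pmod 2.$$
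Take any line, with support $w\subseteq P$, and evaluate $d$ at its point of type $p_{x,y}$. Each of the $2^{|w|}-1$ non-empty subsets of $w$ contributes $xy$. For every other $u$, the letter $\eta(b_u)$ is fixed along the line, so $u$ contributes a constant or a constant multiple of $y$. The colour is therefore
$$xy+Ay+A'\pmod 2,$$
where $A,A'\in\{0,1\}$ depend only on the line. For $x=1-A$, the types $p_{x,0}$ and $p_{x,1}$ get different colours. So no line works for $\mathbb P^+$.

Taking $t\ge\mathrm{HJ}(2,2,2)$ contradicts $(\dagger)$. $\square_{4.1}$

The faulty step is $(*)_1$ in the proof of [Sh:679, 4.7]. The Hales–Jewett theorem there controls only those points whose non-unary coordinates all follow $p^*$. A line chosen later inside the subspace may carry other letters outside its support.

The rest of the strategy of [Sh:679, §4] is sound, and is short in our notation. The idea of the next claim, halving the degree, is Shelah's (4.4 and 4.6 there).

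**4.2 Definition.** Let $J_t(n,c)$ be the least $k\ge1$ with the following property. If $|\Lambda|=n$, $|K|\ge k$ and $d$ is a $c$-colouring of $\Lambda^{K^t}\times\Lambda^K$, then there are lines $\langle\eta_\alpha\rangle$ in $\Lambda^{K^t}$ and $\langle\nu_\beta\rangle$ in $\Lambda^K$, with the same support, such that for each $\alpha$ the colour $d(\eta_\alpha,\nu_\beta)$ does not depend on $\beta$.

**4.3 Claim.** $H_t(n,c)$ has a bound primitive recursive in $(t,n,c)$ if and only if $J_t(n,c)$ has one.

*Proof.* By 3.1, $J_t(n,c)\le H_t(n^2,c)$. For the converse, let $j(t,n,c)$ be a primitive recursive bound for $J$, and let $t\ge2$.

Call $d$ *invariant at $a$* if changing $\eta$ at a tuple in which $a$ occurs exactly once never changes $d(\eta)$. The analogue of 1.4(1) holds: if $b$ occurs exactly once in $\pi(u)$, then the corresponding entry of $u$ lies in $\pi^{-1}(b)$ and occurs exactly once in $u$.

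Repeat the construction of 2.1, now with $|B|\ge j\big(t,n^{k^t},c^{\,n^{(k-1)^t}}\big)$. For $\xi:B^t\to\Gamma$ and $\xi':B\to\Gamma$, let $[\zeta,\xi,\xi'](u)$ be

- $\zeta(u)$, if $u\in K^t$;
- $\xi'(a)(\theta(u))$, if exactly one place of $u$ holds a member $a$ of $B$;
- $\xi(\sigma(u))(\theta(u))$ otherwise, where $\sigma(u)$ is now padded to length $t$.

Colour $(\xi,\xi')$ by $\zeta\mapsto d([\zeta,\xi,\xi'])$, and take lines as in 4.2, with common support $w$. As in 2.1, the formula
$$e(\eta)=[\eta{\restriction}K^t,\ \xi_\eta,\ \xi'_\eta]$$
defines an embedding which fixes $K$ and collapses $w$ to $b$. If $\nu$ differs from $\eta$ only at tuples containing $b$ exactly once, then $e(\nu)=[\eta{\restriction}K^t,\xi_\eta,\xi'_\nu]$, which has the same colour as $e(\eta)$. So $d\circ e$ is invariant at $b$.

Put $\psi(k)=k-1+j\big(t,n^{k^t},c^{\,n^{(k-1)^t}}\big)$. By Steps A and B of 2.2, every colouring of dimension at least $\psi^m(m)$ has an $m$-dimensional reduct which is invariant at every point. Such a reduct depends only on tuples in which every entry is repeated, and these have at most $\lfloor t/2\rfloor$ distinct entries. By 3.1 with a single sort, it has a monochromatic line when $m\ge H_{\lfloor t/2\rfloor}(n,c)$. Hence
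$$H_t(n,c)\le\psi^m(m)\quad\text{whenever }m\ge H_{\lfloor t/2\rfloor}(n,c).$$
This is a course-of-values recursion on $t$ with $n$ and $c$ fixed, so it gives a primitive recursive bound. $\square_{4.3}$

**4.4 Question.** Does $J_t(n,c)$ have a bound primitive recursive in $(t,n,c)$?

This question is equivalent to the uniform theorem stated in [Sh:679]. A positive answer gives that theorem by 4.3 and 3.2. Conversely, any $f_t$ as in 0.1 bounds $H_t$, as one sees by giving each tuple the letter assigned to its set of entries.
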